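\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Ckt}{\mathsf{Circuit}}
\newcommand{\BPE}{\mathsf{BPE}}
\newcommand{\BPEXP}{\mathsf{BPEXP}}
\newcommand{\MAE}{\mathsf{MAE}\cap\mathsf{coMAE}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\DeclareMathOperator{\hgt}{ht}

\title{Exponential Circuit Lower Bounds\\from Non-Trivial Learning Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a randomized weak learner with membership queries \emph{non-trivial} if it runs in time $2^n/n^{\omega(1)}$. Oliveira and Santhanam proved that non-trivial learners yield polynomial-size circuit lower bounds for $\BPE$. Their argument stops at half-exponential size, however large the circuits being learned. We go past this limit.

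\medskip\noindent\textbf{Lower Bounds with No Loss in Size.} If $s(n)\ge 2^{\varepsilon n}$ and $\Ckt[s]$ has a non-trivial learner, then $\BPE/1\nsubseteq\Ckt[s]$. If $s(n)\ge 2^{n^\varepsilon}$, the same holds for $\BPEXP/1$.

\medskip\noindent\textbf{Lower Bounds without Advice.} If $\Ckt[2^{n^\varepsilon}]$ has a non-trivial learner, then $\BPE\nsubseteq\Ckt[\exp_\alpha]$ for every $\alpha<1$, where $\exp_\alpha$ is the $\alpha$-th fractional iterate of $2^n$. Half-exponential size is the case $\alpha=1/2$.

\medskip\noindent\textbf{Arbitrary Classes.} For every class $\C$ and every size bound $s$, a non-trivial learner for $\C[s]$ implies $(\MAE)/1\nsubseteq\C[s]$.
\end{abstract}

\section{Introduction}

How hard a function can be extracted from a learning algorithm? A deterministic learner can be defeated by answering its queries adversarially, and this produces a function outside the class being learned \cite{KKO13}. For a randomized learner, the same strategy produces a different function for each random string. A lower bound needs one function on which most runs agree.

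Oliveira and Santhanam \cite[Theorem 3]{OS17} overcame this difficulty under a very weak assumption on the learner. Suppose that, for every $k$, the $\C$-circuits of size $n^k$ can be weakly learned under the uniform distribution with membership queries in time $2^n/n^{\omega(1)}$. They showed that $\BPE=\mathsf{BPTIME}[2^{O(n)}]$ is then not contained in $\C[n^k]$, for any $k$. They also considered learners and natural proofs for size $2^{n^\varepsilon}$, and there too the conclusion is a lower bound against polynomial size.

Their method has a built-in loss. Assume that $\BPE$ has circuits of size $t$. By learning a $\mathsf{PSPACE}$-complete function, one solves it on $m$-bit inputs in randomized time about $t(m)$, at best. To diagonalize against size $t(n)$ one takes $m\approx t(n)$. This gives a contradiction only when $t(t(n))$ is below roughly $2^n$, which is the \emph{half-exponential} barrier of \cite{MVW99}. Even a learner for size $2^{n/2}$ gives no lower bound of the form $2^{n^\varepsilon}$ in this way.

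We show that the barrier can be removed by using the learner at many input lengths, and in two roles. It recognizes hard truth tables, and it finds small circuits whose existence we can prove only non-uniformly.

\subsection{Summary of Results}

The formal statements are Theorems \ref{t:advice} and \ref{t:noadvice} in Section \ref{s:lbs}. They need only a randomized test that tells easy truth tables from random ones.

\paragraph{Lower Bounds with No Loss in Size.} With one bit of advice, the lower bound matches the size that the learner handles.

\begin{theorem}[Same-Size Lower Bounds, Informal Version]\label{t:one}
Suppose that Boolean circuits of size $s(n)$ are non-trivially learnable, and let $\varepsilon>0$.
\begin{itemize}
\item[(i)] If $s(n)\ge 2^{\varepsilon n}$, then $\BPE/1\nsubseteq\Ckt[s]$.
\item[(ii)] If $s(n)\ge 2^{n^\varepsilon}$, then $\BPEXP/1\nsubseteq\Ckt[s]$.
\end{itemize}
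\end{theorem}

\paragraph{Lower Bounds without Advice.} Let $\exp_\alpha$ denote the fractional iterates of the exponential function, so that $\exp_1(n)=2^n$ and $\exp_\alpha\circ\exp_\beta=\exp_{\alpha+\beta}$. The argument of \cite{OS17} reaches every $\alpha<1/2$. We reach every $\alpha<1$, for the same class $\BPE$.

\begin{theorem}[Advice-Free Lower Bounds, Informal Version]\label{t:two}
If Boolean circuits of size $2^{n^\varepsilon}$ are non-trivially learnable for some $\varepsilon>0$, then $\BPE\nsubseteq\Ckt[\exp_\alpha]$ for every $\alpha<1$.
\end{theorem}

\paragraph{Arbitrary Classes.} A learner for a restricted class can play the first role but not the second. Giving the second role to Merlin yields a theorem with no condition on the class or on the size.

\begin{theorem}[Lower Bounds for Arbitrary Classes, Informal Version]\label{t:three}
For every class $\C$ and every $s$, if $\C[s]$ is non-trivially learnable, then $(\MAE)/1\nsubseteq\C[s]$.
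\end{theorem}

The ideal statement would be that a non-trivial learner for $\C[s]$ implies $\BPE\nsubseteq\C[s]$, for all $\C$ and $s$. We do not prove it. Theorems \ref{t:one} and \ref{t:two} concern general circuits, and they do not improve on \cite{OS17} when only polynomial size is learnable. Section \ref{s:open} describes what is missing.

\subsection{Related Work}

\subsubsection{Lower Bounds from Learning Algorithms}

The general study of this connection began with Fortnow and Klivans \cite{FK09} and continued in \cite{KKO13,Vol14}. The theorem of \cite{OS17} was extended to quantum learners in \cite{AGGOS21}. The recent survey \cite[Section 7]{GNO26} states both results for polynomial size.

For the Minimum Circuit Size Problem, Impagliazzo, Kabanets and Volkovich \cite{IKV18} proved $\mathsf{ZPEXP}^{\mathsf{MCSP}}\nsubseteq\mathsf{P}/\poly$. Hirahara, Lu and Ren \cite{HLR23} proved a near-maximum lower bound for $\BPE^{\mathsf{MCSP}}$ with $2^{\varepsilon n}$ bits of advice. Under the assumption $\mathsf{MCSP}\in\mathsf{BPP}$, Corollary \ref{c:mcsp} reduces this advice to one bit.

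\subsubsection{Iterated Win-Win Arguments}

The closest work is that of Chen, Lu, Oliveira, Ren and Santhanam \cite{CLORS23}, and our sequence of input lengths follows theirs. Using the generator of Chen and Tell \cite{CT21}, they construct a canonical member of any dense property in $\mathsf{P}$, in randomized polynomial time and infinitely often. This gives $\BPE/1\nsubseteq\C[s]$ from a \emph{deterministic} natural property against $\C[s]$. It does not apply to learners. A learner gives a randomized test, and on truth tables of intermediate complexity that test may accept with any probability.

Iterated win-win arguments and related ideas have also given near-maximum lower bounds for $\mathsf{S}_2\mathsf{E}$ \cite{CHR24,Li24}, for $\mathsf{AMEXP}$ with subexponential advice \cite{CLL25}, and for $\mathsf{E}^{\mathsf{prMA}}/1$ \cite{RW26}. Those results are unconditional, but concern more powerful classes. As in \cite{CHR24,RW26}, our case distinction is on the circuit complexity of an encoded computation.

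\subsection{Main Techniques}

\subsubsection{Overview}

We use four known tools.

\medskip\noindent\textbf{Learning Speedups} \cite{CIKK16,OS17}. A test for truth tables yields a fast and accurate learner.

\medskip\noindent\textbf{Self-Reducible Encodings} \cite{IW01,TV07,GKR15,CT21}. A parallel computation can be encoded by a short list of low-degree polynomials, each of which reduces to the earlier ones. If they have small circuits, they can be learned in order.

\medskip\noindent\textbf{Optimal Hitting Sets} \cite{ISW06,Uma09}. Applying the Nisan--Wigderson generator recursively turns a hard function into a hitting set generator whose seed is linear in the number of variables.

\medskip\noindent\textbf{Two-Sided Error from Hitting Sets} \cite{ACR98,GVW11}. A hitting set suffices to derandomize a test with two-sided error.

\medskip We need the last three tools to be closed under iteration. We therefore prove them in a simple model, which we call \emph{table programs}.

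\subsubsection{Sketch of Proofs}

Let $\Pi$ be a slow deterministic computation of a hard truth table. From an encoding $F_\Pi$ of this computation we build a candidate hitting set. We use the hitting set both to list longer truth tables and to derandomize the learner's test on each of them. This defines a new deterministic computation, which selects one table $y$ from the list.

If $y$ is easy, some dense set avoids the hitting set. That dense set may depend on $y$, and $y$ is more expensive to compute than $\Pi$. So the uniform reconstruction used in \cite{CLORS23} is not available. Non-uniformly, however, $y$ costs little, and we conclude that $F_\Pi$ has small circuits. The learner can now find such circuits without knowing $y$. In short, \emph{either the new table is hard, or the old table can be computed quickly}. This is the Transfer Lemma (Lemma \ref{l:transfer}).

For Theorems \ref{t:one} and \ref{t:three}, we iterate until the computation is fast enough to run directly. The advice bit marks the last length at which the table is hard. For Theorem \ref{t:two}, we take a constant number of much longer steps and argue downwards. An assumed circuit upper bound for one level shows that the next level has a fast algorithm on all large inputs, so no advice is needed.

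\section{Preliminaries and Notation}

\subsection{Boolean Function Complexity}

Logarithms are in base $2$, and we identify Boolean functions with their truth tables. A \emph{class} $\C$ specifies, for each $n$ and $s$, a set $\C[s]$ of $n$-variable functions that grows with $s$. We write $\Ckt$ for general circuits, with size measured in wires. A class is \emph{closed under restrictions} if fixing variables does not increase size. A language $L$ is in $\C[s]$ if $L_n\in\C[s(n)]$ for all large $n$.

A language is in $\MAE$ if it has a randomized verifier, running in time $2^{O(n)}$, that reads an input and a proof and outputs $0$, $1$ or $\bot$. On every input, some proof must make it output the correct value with probability $1$, and no proof may make it output the wrong value with probability above $1/3$. The suffix $/1$ denotes one bit of advice per input length. As in \cite{OS17}, the error conditions are required only for the correct advice.

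Define the \emph{height} of $x\ge0$ by $\hgt(x)=x$ for $x\le1$ and $\hgt(x)=1+\hgt(\log x)$ for $x>1$. This function is continuous, strictly increasing and unbounded, and $\hgt(2^x)=\hgt(x)+1$. For $\alpha\ge0$, let
\[
\exp_\alpha(x)=\hgt^{-1}(\hgt(x)+\alpha).
\]
Fractional iterates of this kind were brought into circuit complexity in \cite{MVW99}.

\begin{lemma}[Heights]\label{l:height}
For every constant $a>0$ we have $\hgt(x^a)=\hgt(x)+o(1)$. For every integer $k\ge1$ there is a function $\lambda\colon\mathbb{N}\to\mathbb{N}$ such that, for all large $n$,
\[
1/k\le\hgt(\lambda(n))-\hgt(n)\le 2/k,
\]
and such that ``$\lambda(n)=n'$'' can be decided in time $\poly(n,n')$.
\end{lemma}

\begin{proof}
The height has slope at most $2$ on $[0,2]$, and $\log$ has slope below $1$ on $[2,\infty)$. Hence the height is $2$-Lipschitz. Now $\hgt(x)=3+\hgt(\log\log\log x)$ for large $x$, and replacing $x$ by $x^a$ changes the triple logarithm by $o(1)$. This proves the first claim.

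By taking logarithms repeatedly, we can compute in time $\poly(n)$ a rational $h(n)$ within $1/(8k)$ of $\hgt(n)$. Let $\lambda(n)$ be the least $n'>n$ with $h(n')\ge h(n)+3/(2k)$. The bounds follow because $\hgt(n')-\hgt(n'-1)=o(1)$.
\end{proof}

\subsection{Learning Algorithms and Distinguishers}

\begin{definition}[Non-Trivial Learners]
A \emph{non-trivial learner} for $\C[s]$ is a randomized oracle algorithm running in time $2^n/n^{\omega(1)}$ with the following guarantee, for some constant $k$ and all large $n$. Given oracle access to $f\in\C[s(n)]$, it outputs with probability at least $2/3$ a Boolean circuit that agrees with $f$ on at least a $1/2+n^{-k}$ fraction of inputs.
\end{definition}

\begin{definition}[Distinguishers]
A \emph{distinguisher} for $\C[s]$ is a randomized algorithm that reads $y\in\bits^{2^n}$ and runs in time $2^{O(n)}$. For all large $n$, it rejects each $y\in\C[s(n)]$ with probability at least $2/3$, and at least a third of all strings $y$ are accepted with probability at least $2/3$.
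\end{definition}

Nothing is required on the remaining strings. The next two lemmas are versions of \cite[Lemmas 5 and 6]{OS17}.

\begin{lemma}[Learners give distinguishers]\label{l:dist}
If $\C[s]$ has a non-trivial learner, then it has a distinguisher.
\end{lemma}

\begin{proof}
Run the learner on $y$, and reject if its hypothesis has advantage at least $n^{-k}$ on $y$. There are at most $2^{2^n/n^{\omega(1)}}$ possible hypotheses. By the Chernoff bound, each has this advantage on at most an $e^{-2^{n+1}/n^{2k}}$ fraction of all $y$. So all but an $o(1)$ fraction of strings are always accepted.
\end{proof}

Say that \emph{circuits are learnable in time $\tau$} if a randomized algorithm does the following in time $\tau(B)$. Given $B$ and oracle access to $f\in\Ckt[B]$ on a known number of variables, at most $B$, it outputs with probability at least $1-2^{-B}$ a circuit that differs from $f$ on at most a $1/B$ fraction of inputs.

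\begin{lemma}[Distinguishers give fast learners]\label{l:fast}
If $\Ckt[2^{\varepsilon n}]$ has a distinguisher for some $\varepsilon>0$, then circuits are learnable in time $\poly(B)$. If $\Ckt[2^{n^\varepsilon}]$ has one, then circuits are learnable in time $2^{(\log B)^{O(1)}}$.
\end{lemma}

\begin{proof}
We use the generator of \cite{CIKK16}, in the form of \cite[Theorem 7]{OS17}. For a function $f$ on $B$ variables, an error $\gamma$, and $\ell\le B$, it gives a family of functions $g_z$ on $\ell$ variables, each with an $f$-oracle circuit of size $\poly(B,1/\gamma)$. Given oracle access to $f$ and a circuit $D$ that distinguishes the truth table of a random $g_z$ from uniform with advantage $1/4$, a randomized algorithm finds a circuit $\gamma$-close to $f$. It succeeds with probability $1-1/B$ and takes time $\poly(B,1/\gamma,2^\ell,|D|)$.

Pad $f$ to $B$ variables and let $\gamma=B^{-2}$. Then each $g_z$ has ordinary circuits of size $\poly(B)$. This size is covered by the distinguisher for a suitable $\ell=O(\log B)$ in the first case, and $\ell=(\log B)^{O(1)}$ in the second. Amplify the distinguisher to error $2^{-2^{\ell+1}}$ and fix its coins at random. With high probability the resulting circuit has advantage at least $1/3$, so we can run the reconstruction. Finally, fix the padding variables at random, and boost the confidence by repetition and testing.
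\end{proof}

\subsection{Codes and Designs}

We use two standard constructions.

\medskip\noindent\textbf{List-decodable codes} (see \cite{STV01}). For every $N$ and $\eta>0$ there is a code $\Enc\colon\bits^N\to\bits^{2^\ell}$ with $N\le2^\ell\le\poly(N,1/\eta)$. In time $\poly(N,1/\eta)$ one can encode, and one can list all messages whose codewords agree with a given word on at least a $1/2+\eta$ fraction of positions.

\medskip\noindent\textbf{Designs} \cite{NW94}. If $\log M\le\ell=O(\log M)$, then in time $\poly(M)$ one can construct sets $I_1,\dots,I_M\subseteq[u]$ of size $\ell$, where $u=O(\log M)$ and $|I_i\cap I_j|\le\log M$ for $i\ne j$.

\section{The Transfer Lemma}

\subsection{Table Programs}

\begin{definition}[Table Programs]
A \emph{table program} is a list of Boolean functions, each given by a circuit that may contain oracle gates for earlier functions in the list. Its \emph{output} is the last function. Its \emph{width} is the largest number of variables of any of the functions. Its \emph{size} is the total number of inputs, gates and wires in the circuits.
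\end{definition}

The width is at most the size. A program of width $m$ and size $S$ can be evaluated in time $\poly(2^m,S)$, by tabulating its functions in order. We represent a function with several output bits by one Boolean function per bit.

\begin{lemma}[Aggregation]\label{l:agg}
Suppose that a program of width $m$ defines a $b$-bit integer $g(x,u)$. Then we can efficiently append $\sum_u g(x,u)$ and the first $u$ that maximizes $g(x,u)$, as functions of $x$. The width does not change, and the size grows by $\poly(m,b)$.
\end{lemma}

\begin{proof}
For $j=|u|,\dots,0$, define the sum, the maximum and the first maximizer over all extensions of a $j$-bit prefix of $u$, as functions of $x$ and the prefix. Each level is computed from two values of the preceding level.
\end{proof}

\subsection{Encoding a Program}

The next lemma adapts the arithmetization of \cite{GKR15,CT21} and the inductive learning argument of \cite{IW01,TV07}.

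\begin{lemma}[Self-reducible encoding]\label{l:encode}
Given a program $\Pi$ of width $m$ and size $S$, we can construct in time $\poly(S)$ a program of width $O(m+\log S)$ whose output $F_\Pi$ has the following properties. Suppose that $B\ge S$ and $F_\Pi\in\Ckt[B]$. Then, given $\Pi$ and $B$, the output of $\Pi$ can be evaluated at any given input
\begin{itemize}
\item[(i)] by a Merlin--Arthur verifier in time $\poly(B)$; and
\item[(ii)] by a bounded-error algorithm in time $\poly(B,\tau(\poly(B)))$, if circuits are learnable in time $\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $m\ge2$. Let $b=\lceil\log m\rceil$, $h=2^b$ and $k=\lceil m/b\rceil$. Add dummy variables so that every function of $\Pi$ has exactly $m'=kb\le2m$ variables, and rewrite the circuits with NAND gates and oracle gates only.

Regard each gate of each circuit as a function on $\bits^{m'}$. Call the constants, the coordinates and $\mathrm{NAND}(x_1,x_2)$ \emph{basic}. We obtain a list of $\poly(S)$ functions that starts with the basic ones and contains the output of $\Pi$. Every non-basic function in the list has the form
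\begin{equation}\label{e:comp}
g(x)=g_0(g_1(x),\dots,g_{m'}(x)),
\end{equation}
where $g_0,\dots,g_{m'}$ occur earlier.

\medskip\noindent\textbf{The polynomials.} Let $\Delta=(m'+2)kh$, and let $\F$ be the smallest field of characteristic $2$ with more than $\Delta+1$ elements. Identify $\bits^b$ with a subset $H\subseteq\F$, and hence $\bits^{m'}$ with $H^k$. For a function $g$ in the list, let $\hat g\colon\F^k\to\F$ be its extension of individual degree less than $h$. A basic function depends on at most two coordinates of $H^k$, so its extension is computable in time $\poly(m)$. Write $\pi_i$ for the extension of the $i$-th bit.

For $g$ as in \eqref{e:comp}, define polynomials in $(z,u)\in\F^{2k}$ by
\begin{align*}
Q_0(z,u)&=\hat g_0(u)\prod_{i=1}^{m'}\bigl(1+\pi_i(u)+\hat g_i(z)\bigr),\\
Q_j&=\sum_{a\in H}Q_{j-1}|_{u_j=a},\qquad
Q_{k+j}=\sum_{a\in H}\delta_a(z_j)\,Q_{k+j-1}|_{z_j=a}\qquad(1\le j\le k),
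\end{align*}
where $\delta_a$ is the Lagrange polynomial of $a$ on $H$. On $H^{2k}$, the product in $Q_0$ is the indicator of $u=(g_1(z),\dots,g_{m'}(z))$. Thus $Q_k$ depends only on $z$ and agrees with $g$ on $H^k$. It follows that $Q_{2k}=\hat g(z)$. All these polynomials have total degree at most $\Delta$.

Collecting them for all $g$, we get polynomials $P_1,\dots,P_d\colon\F^{2k}\to\F$ with $d\le\poly(S)$. Each is computable in time $\poly(S)$ with oracle access to the earlier ones, and one of them extends the output of $\Pi$. Let $F_\Pi(j,i,v)$ be the $i$-th bit of $P_j(v)$, and $0$ if an index is out of range. Since $\log|\F|=O(b)$, a point $v$ has $O(m)$ bits. The recurrences therefore form a program for $F_\Pi$ of the required width.

\medskip\noindent\textbf{Correction.} Call a circuit \emph{close} to $P_j$ if it errs on at most a $1/(10(\Delta+1))$ fraction of points. For any $v$, query it at $\Delta+1$ other points of a line through $v$ in a random direction, and interpolate. This gives $P_j(v)$ with probability at least $9/10$. Take the majority over $\poly(S)$ directions, and fix these directions at random. By a union bound over the $2^{O(m)}$ points, the resulting circuit computes $P_j$ everywhere, except with probability $1/(10d)$.

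\medskip\noindent\textbf{Evaluation.} We build exact circuits for $P_1,\dots,P_d$ in order. The circuits already built let us evaluate $P_j$ at any point.

For (i), Merlin sends a size-$B$ circuit that is claimed to compute $F_\Pi$. At stage $j$, Arthur compares its claimed values for $P_j$ with the true values at $\poly(S)$ random points, and outputs $\bot$ if they ever differ. A circuit that is not close survives with probability at most $1/(10d)$. Arthur then corrects the circuit. An honest proof always leads to the right answer.

For (ii), each bit of $P_j$ is a restriction of $F_\Pi$. Learn each bit with a sufficiently large parameter $\poly(B)$. This gives a close circuit, except with probability $1/(10d)$, and we correct it. The earlier circuits are used only to answer queries, so circuit sizes do not accumulate from one stage to the next.

In both cases the total error probability is at most $1/5$.
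\end{proof}

\subsection{Hitting Sets from Hard Programs}

An \emph{$M$-test} is a circuit of size at most $M$ that accepts at least a quarter of $\bits^M$. It \emph{avoids} a map into $\bits^M$ if it rejects all outputs of the map. Throughout this subsection, $M$ is a large power of two. We follow the recursive approach of \cite{ISW06,Uma09}, starting with Trevisan's construction \cite{Tre01} on a single block.

\begin{lemma}[Compressing one block]\label{l:block}
Let $N=M^{12}$. There are $u,v=O(\log M)$ and maps
\[
G_0\colon\bits^N\times\bits^u\to\bits^M,\qquad E\colon\bits^N\times\bits^v\to\bits^{\sqrt N},
\]
computable in time $\poly(M)$, with the following property. For every $M$-test $T$ there is a circuit $\Dec$ of size $\poly(M)$ such that, whenever $T$ avoids $G_0(z,\cdot)$,
\[
\Pr_\sigma\bigl[\Dec(\sigma,E(z,\sigma))=z\bigr]\ge1-\frac1{3M}.
\]
\end{lemma}

\begin{proof}
Take the code with $\eta=1/(16M)$, viewing codewords as functions on $\bits^\ell$, and take a design $I_1,\dots,I_M$. Let $G_0(z,\omega)_i=\Enc(z)(\omega|_{I_i})$.

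Write $\omega^{i\gets x}$ for $\omega$ with the positions in $I_i$ overwritten by $x\in\bits^\ell$. For $j<i$, the bit $G_0(z,\omega^{i\gets x})_j$ depends on at most $\log M$ bits of $x$. Let $\mathrm{tab}(z,\omega,i)$ consist of the truth tables of these $i-1$ functions. It has at most $M^2$ bits.

The seed $\sigma$ specifies $24M^2$ pairwise independent uniform strings $\omega\in\bits^u$, using $2u$ bits. It also specifies an independent element $\beta$ of a binary field $\mathbb K$, whose size $\poly(M)$ is fixed below. The string $E(z,\sigma)$ contains $\mathrm{tab}(z,\omega,i)$ for all these $\omega$ and all $i$, together with the fingerprint $\sum_j z_j\beta^j$. Its length is at most $24M^5+O(\log M)$, and we pad it to $M^6=\sqrt N$.

Fix $T$. For $\rho\in\bits^M$, consider the predictor
\[
p_{i,\omega,\rho}(x)=\rho_i\oplus T\bigl(G_0(z,\omega^{i\gets x})_{1},\dots,G_0(z,\omega^{i\gets x})_{i-1},\rho_i,\dots,\rho_M\bigr).
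\]
It can be computed from $\mathrm{tab}(z,\omega,i)$ without knowing $z$. Call $\rho$ \emph{successful} for $(z,i,\omega)$ if the predictor agrees with $\Enc(z)$ on at least a $1/2+\eta$ fraction of inputs. Call $(z,i,\omega)$ \emph{useful} if at least a $1/(8M)$ fraction of all $\rho$ are successful. By a union bound over all triples, there is a set $R$ of $\poly(M)$ strings that contains a successful $\rho$ for every useful triple.

Suppose that $T$ avoids $G_0(z,\cdot)$. By the hybrid argument, there is an $i$ for which the agreement, averaged over $\omega$ and $\rho$, is at least $1/2+1/(4M)$. Hence for at least a $1/(4M)$ fraction of all $\omega$, the average over $\rho$ is at least $1/2+1/(8M)$. For each such $\omega$, the triple $(z,i,\omega)$ is useful. By Chebyshev's inequality, $\sigma$ misses all these $\omega$ with probability at most $4M/(24M^2)=1/(6M)$.

The circuit $\Dec$ has $T$ and $R$ built in. It list-decodes $p_{i,\omega,\rho}$ for all $i$, all $\omega$ specified by $\sigma$, and all $\rho\in R$. It then outputs a candidate with the given fingerprint. The number of candidates is at most a fixed polynomial $q(M)$, and the candidates do not depend on $\beta$ or $\mathbb K$. Taking $|\mathbb K|\ge6MNq(M)$, a wrong candidate has the right fingerprint with probability at most $1/(6M)$.
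\end{proof}

\begin{lemma}[Hitting set generator]\label{l:hsg}
Let $F$ be the output of a program of width $m\le M$. We can efficiently append functions of width $O(m+\log M)$ and total size $\poly(M)$ that compute a map $G\colon\bits^w\to\bits^M$, where $w=O(m+\log M)$. If some $M$-test avoids $G$, then $F$ has circuits of size $\poly(M)$.
\end{lemma}

\begin{proof}
Let $e=\log\sqrt N=6\log M$. Pad $F$ to a function $F_0$ on $(k+1)e$ variables, with $k\ge1$ as small as possible. Given seeds $\sigma_1,\dots,\sigma_k$, obtain $F_j$ from $F_{j-1}$ by cutting its truth table into blocks of length $N$ and replacing each block $z$ by $E(z,\sigma_j)$. Each step removes $e$ variables, so the table $F_k$ has length $\sqrt N$.

The function $(\sigma_1,\dots,\sigma_j,x)\mapsto F_j(x)$ has at most $kv+(k+1)e=O(m+\log M)$ variables. It is computed from its predecessor by an oracle circuit of size $\poly(M)$. A seed of $G$ specifies $\sigma_1,\dots,\sigma_k$, a level $j<k$, the position of a block $z$ in $F_j$, and $\omega\in\bits^u$. The output is $G_0(z,\omega)$, or $0^M$ if an index is out of range. This gives the stated width and size.

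Suppose that $T$ avoids $G$, and fix an input $x$ of $F_0$. Let $z_0$ be the block of $F_0$ that contains position $x$. Let $z_j$ be the block of $F_j$ in which $E(z_{j-1},\sigma_j)$ is placed, with $z_k=F_k$. The positions of these blocks depend only on $x$. The block $z_{j-1}$ does not depend on $\sigma_j$, and $T$ avoids $G_0(z_{j-1},\cdot)$. So $\Dec$ recovers $z_{j-1}$ from the relevant part of $z_j$, except with probability $1/(3M)$ over $\sigma_j$.

Now hardwire random seeds and the corresponding table $F_k$. Since $k\le M$, applying $\Dec$ a total of $k$ times gives $F_0(x)$ with probability at least $2/3$. The majority of $O(m+\log M)$ independent circuits of this kind is correct on every $x$ with positive probability.
\end{proof}

\subsection{Selecting a Hard Truth Table}

\begin{lemma}[Transfer Lemma]\label{l:transfer}
Suppose that $\C[s]$ has a distinguisher. There is an integer $c\ge2$ such that the following hold for all large $n$.
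\begin{itemize}
\item[(i)] In time $2^{cn}$ we can construct a program $\mathsf{Base}(n)$ of size at most $2^{cn}$ whose output is an $n$-variable function outside $\C[s(n)]$.
\item[(ii)] Given a program $\Pi$ of width $m$ and size at most $2^n$, in time $2^{cn}$ we can construct a program $\mathsf{Next}(\Pi,n)$ of width at most $c(m+n)$ and size at most $2^{cn}$. Its output is an $n$-variable function $y$, and
\[
y\in\C[s(n)]\quad\Longrightarrow\quad F_\Pi\in\Ckt[2^{cn}].
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta=2^{-2n}$. Amplify the distinguisher to error $\theta$, and write it as a circuit $D(y,r)$ constructible in time $2^{O(n)}$. Put $p(y)=\Pr_r[D(y,r)=1]$. Then $p(y)\le\theta$ for $y\in\C[s(n)]$, while $p(y)\ge1-\theta$ for at least a third of all $y$.

The program $\mathsf{Base}(n)$ outputs the first $y$ that maximizes $\sum_rD(y,r)$. Lemma \ref{l:agg} gives (i).

For (ii), let $M=2^{c_0n}$ for a large integer $c_0$. Apply Lemma \ref{l:encode} to $\Pi$, and then Lemma \ref{l:hsg} to $F_\Pi$. We get a program for a map $G\colon\bits^w\to\bits^M$ with $w=O(m+n)$. Since $m\le2^n$, for large $n$ we have
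\begin{equation}\label{e:small}
3\theta(w+1)\le1/2.
\end{equation}
For a seed $a$, let $y_a$ and $r_a$ be the prefixes of $G(a)$ whose lengths are those of the two inputs of $D$.

\medskip\noindent\textbf{The selection rule.} We use a variant of the procedure of \cite{GVW11}. For each seed $a$, consider the Boolean matrix
\[
K_a(b,b')=D(y_a,\,r_b\oplus r_{b'}),\qquad b,b'\in\bits^w.
\]
Repeat the following step while both rows and columns remain.
\begin{itemize}
\item If some remaining row has a $1$ in at least half of the remaining columns, mark the first such row and delete the columns in which it has a $1$.
\item Otherwise, by averaging, some remaining column has a $0$ in at least half of the remaining rows. Mark the first such column and delete the rows in which it has a $0$.
\end{itemize}
At most $w+1$ rows and $w+1$ columns are marked. Say that $a$ \emph{passes} if the columns run out. The program $\mathsf{Next}(\Pi,n)$ outputs $y_a$ for the first $a$ that passes, and the zero function if there is none.

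After each step, the sets of remaining rows and columns are Boolean functions of $(a,b)$ and $(a,b')$. They are updated, for all $a$ at once, by a constant number of applications of Lemma \ref{l:agg} to functions of at most $3w$ variables. There are at most $2w+2$ steps. So the program has width $O(m+n)$ and size $2^{O(n)}$, and it can be constructed in time $2^{O(n)}$.

\medskip\noindent\textbf{Correctness.} If an $M$-test avoids $G$, then $F_\Pi$ has circuits of size $2^{O(n)}$ by Lemma \ref{l:hsg}, and we are done. Assume that no $M$-test avoids $G$. We show that the output is outside $\C[s(n)]$. The three circuits used below read a prefix of their input and have size $2^{O(n)}$, with a constant independent of $c_0$. We choose $c_0$ so that these sizes are at most $M$.

First, some seed $a$ has $p(y_a)\ge1-3\theta$. By the Chernoff bound and a union bound, there is a multiset of $2^{O(n)}$ strings $r$ that estimates $p(y)$ to within $\theta$ for every $y$. The circuit that accepts $y$ when this estimate is at least $1-2\theta$ accepts at least a third of all strings. It therefore accepts some $y_a$.

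Second, every such $a$ passes. Otherwise the rows run out, so each row of $K_a$ has a $0$ in a marked column. Then the circuit
\[
r\mapsto\bigwedge_{\text{marked columns }b'}D(y_a,\,r\oplus r_{b'})
\]
avoids $G$. By \eqref{e:small} it accepts at least half of all strings, a contradiction.

Third, no $a$ with $y_a\in\C[s(n)]$ passes. If it did, each column of $K_a$ would have a $1$ in a marked row. Then the circuit
\[
r\mapsto\bigwedge_{\text{marked rows }b}\neg D(y_a,\,r_b\oplus r)
\]
would avoid $G$. Since $p(y_a)\le\theta$, this circuit also accepts at least half of all strings, a contradiction.

Thus some seed passes, and the selected table is outside $\C[s(n)]$.
\end{proof}

\section{Lower Bounds from Nontrivial Algorithms}\label{s:lbs}

Fix a distinguisher for $\C[s]$, and let $c$ be the constant of Lemma \ref{l:transfer}. A \emph{tower} is a sequence of lengths $n_0,\dots,n_t$ such that $n_{i+1}\ge cn_i$ and $n_0$ is large enough for that lemma. It determines the programs
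\[
\Pi_0=\mathsf{Base}(n_0),\qquad\Pi_{i+1}=\mathsf{Next}(\Pi_i,n_{i+1}).
\]
These are well defined, because $\Pi_i$ has size at most $2^{cn_i}\le2^{n_{i+1}}$. Given $n_0,\dots,n_i$, we can construct $\Pi_i$ in time $2^{O(n_i)}$. Let $y_i$ be its output and $m_i$ its width. Then
\begin{gather}
m_0\le2^{cn_0},\qquad m_{i+1}\le c(m_i+n_{i+1}),\label{e:width}\\
y_0\notin\C[s(n_0)],\qquad y_{i+1}\in\C[s(n_{i+1})]\ \Longrightarrow\ F_{\Pi_i}\in\Ckt[2^{cn_{i+1}}].\label{e:step}
\end{gather}

\subsection{Lower Bounds with No Loss in Size}

By Lemma \ref{l:dist}, the next theorem implies Theorems \ref{t:one} and \ref{t:three}.

\begin{theorem}[Same-size lower bounds with one bit of advice]\label{t:advice}
Let $\C$ be any class and $s$ any size bound such that $\C[s]$ has a distinguisher.
\begin{itemize}
\item[(i)] $(\MAE)/1\nsubseteq\C[s]$.
\item[(ii)] If $\Ckt[2^{\varepsilon n}]$ has a distinguisher for some $\varepsilon>0$, then $\BPE/1\nsubseteq\C[s]$.
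\item[(iii)] If $\Ckt[2^{n^\varepsilon}]$ has a distinguisher for some $\varepsilon>0$, then $\BPEXP/1\nsubseteq\C[s]$.
\end{itemize}
\end{theorem}

\begin{proof}
Use towers with $n_{i+1}=2cn_i$ and $t=cn_0$. The first tower starts at a large constant, and each later tower starts at the length just after the end of the previous one. Given $n$, we can find in time $\poly(n)$ its tower and index, if it has any.

By \eqref{e:width},
\[
\frac{m_{i+1}}{n_{i+1}}\le\frac12\cdot\frac{m_i}{n_i}+c,\qquad\text{and hence}\qquad\frac{m_t}{n_t}\le2^{cn_0-t}+2c=2c+1.
\]
So $y_t$ can be computed deterministically in time $2^{O(n_t)}$.

In each tower, take the largest $i$ with $y_i\notin\C[s(n_i)]$, and call the length $n_i$ \emph{chosen}. Such an $i$ exists by \eqref{e:step}. Let $L$ equal $y_i$ at each chosen length, and let it be empty at all other lengths. Then $L\notin\C[s]$.

The advice bit says whether the input length $n$ is chosen. If it is not, output $0$. If $n=n_t$ is chosen, evaluate $\Pi_t$ directly. If $n=n_i$ is chosen and $i<t$, then $y_{i+1}\in\C[s(n_{i+1})]$, so \eqref{e:step} gives $F_{\Pi_i}\in\Ckt[B]$ for $B=2^{2c^2n}$. We then evaluate $y_i$ by Lemma \ref{l:encode}. The Merlin--Arthur verifier runs in time $2^{O(n)}$. By Lemma \ref{l:fast}, the randomized algorithm runs in time $2^{O(n)}$ in case (ii), and in time $2^{n^{O(1)}}$ in case (iii).
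\end{proof}

\subsection{Lower Bounds without Advice}

Theorem \ref{t:two} follows from Lemma \ref{l:dist} and part (ii) of the next theorem, with $\C=\Ckt$.

\begin{theorem}[All fractional exponentials, without advice]\label{t:noadvice}
Let $\C$ be closed under restrictions, and suppose that $\C[2^{n^\varepsilon}]$ has a distinguisher for some $\varepsilon>0$. Let $0\le\alpha<1$.
\begin{itemize}
\item[(i)] $\MAE\nsubseteq\C[\exp_\alpha]$.
\item[(ii)] If $\Ckt[2^{n^\delta}]$ has a distinguisher for some $\delta>0$, then $\BPE\nsubseteq\C[\exp_\alpha]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Gamma$ be $\MAE$ in case (i) and $\BPE$ in case (ii), and assume that $\Gamma\subseteq\C[\exp_\alpha]$. Put $s(n)=2^{n^\varepsilon}$. By Lemmas \ref{l:fast} and \ref{l:encode}, there is an integer $e\ge1$ such that the corresponding evaluation procedure takes time $2^{O((\log B)^e)}$.

Choose an integer $k$ with $\alpha+2/k<1$, and let $\lambda$ be given by Lemma \ref{l:height}. Use consecutive towers as before, but now with $n_{i+1}=\lambda(n_i)$ and $t=k+1$. By Lemma \ref{l:height}, we have $n_{i+1}\ge cn_i$ once $n_0$ is large. Moreover,
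\[
\hgt(n_t)\ge\hgt(n_0)+1+1/k,\qquad\hgt(2^{cn_0})=\hgt(n_0)+1+o(1).
\]
So $m_0\le n_t$ for large $n_0$. Since $t$ is a constant, \eqref{e:width} gives $m_t=O(n_t)$.

We prove the following claim for $j=t,t-1,\dots,0$:
\begin{equation}\label{e:claim}
y_j\in\C[s(n_j)]\text{ in all but finitely many towers.}
\end{equation}
For $j=0$, this contradicts \eqref{e:step}.

Let $n'_t=n_t$, and let $n'_j=n_{j+1}^e$ for $j<t$. We first check that $y_j$ can be evaluated in time $2^{O(n'_j)}$, by a procedure of the type allowed in $\Gamma$, in all but finitely many towers. For $j=t$, evaluate $\Pi_t$ directly. For $j<t$, the claim for $j+1$ and \eqref{e:step} allow us to apply Lemma \ref{l:encode} with $B=2^{cn_{j+1}}$.

Define a language $L^{(j)}$ as follows. On inputs of length $n'_j$, for each tower other than the finitely many exceptions, it applies $y_j$ to the first $n_j$ bits. It is empty at all other lengths. Different towers have different lengths $n'_j$, and the tower can be recovered from $n'_j$ in polynomial time. Thus $L^{(j)}\in\Gamma$, with no advice.

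By assumption, $L^{(j)}\in\C[\exp_\alpha]$. Fixing the unused variables gives $y_j\in\C[\exp_\alpha(n'_j)]$ in all large towers. Finally, Lemma \ref{l:height} gives
\[
\hgt(\exp_\alpha(n'_j))\le\hgt(n_j)+2/k+\alpha+o(1),\qquad\hgt(s(n_j))=\hgt(n_j)+1+o(1).
\]
So $\exp_\alpha(n'_j)\le s(n_j)$ in all large towers, which proves \eqref{e:claim}.
\end{proof}

\subsection{Consequences for Natural Proofs and MCSP}

\begin{corollary}[Near-maximum lower bounds from an algorithm for MCSP]\label{c:mcsp}
If $\mathsf{MCSP}\in\mathsf{BPP}$, then $\BPE/1\nsubseteq\Ckt[\gamma2^n/n]$ for some constant $\gamma>0$.
\end{corollary}

\begin{proof}
For small $\gamma$, a counting argument shows that most functions have no circuits of size $\gamma2^n/n$. The algorithm for $\mathsf{MCSP}$ is then a distinguisher for this size, after complementing its answer. Apply Theorem \ref{t:advice}(ii).
\end{proof}

For general circuits, we also strengthen the polynomial-size bound of \cite[Theorem 3(iii)]{OS17} under the same hypothesis.

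\begin{corollary}[Zero-error lower bounds from natural proofs]
If there are $\mathsf{P}$-natural proofs of density $1/2$ useful against $\Ckt[2^{n^\varepsilon}]$ for some $\varepsilon>0$, then $\mathsf{ZPEXP}\nsubseteq\Ckt[\exp_\alpha]$ for every $\alpha<1$.
\end{corollary}

\begin{proof}
The natural property is a distinguisher, so Theorem \ref{t:noadvice}(ii) applies. By \cite[Lemma 12]{OS17}, the same hypothesis implies $\BPEXP=\mathsf{ZPEXP}$.
\end{proof}

\section{Open Problems and Further Research Directions}\label{s:open}

\noindent\textbf{$\bullet$ Restricted Classes.} Does a non-trivial learner for $\mathsf{ACC}^0[2^{n^\varepsilon}]$ give a lower bound of that size for $\BPEXP/1$? The circuits produced by Lemma \ref{l:transfer} contain the learner as a subroutine, so they need not belong to the class it learns. This is why Theorem \ref{t:three} uses Merlin.

\medskip\noindent\textbf{$\bullet$ Removing the Advice Bit.} The proof of Theorem \ref{t:noadvice} applies the assumed upper bound to a new language at each level, and each application may fail on finitely many lengths. This restricts us to a constant number of levels. Can one reach size $2^{n^\varepsilon}$ without advice?

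\medskip\noindent\textbf{$\bullet$ Small Circuits.} Does a non-trivial learner for $\Ckt[n^k]$, for a single $k$, imply $\BPE\nsubseteq\Ckt[n^k]$? Our reconstructed circuits have size $2^{O(n)}$, which is too large for such a learner to find in the available time.

\medskip\noindent\textbf{$\bullet$ Almost-Everywhere Hardness.} Our languages are hard on infinitely many input lengths. Can they be made hard on all large lengths?

\end{document}
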